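\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem*{corintro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{setting}[prop]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\ol}{\overline}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Zmot}{Z_{\mathrm{mot}}}
\newcommand{\Ztop}{Z_{\mathrm{top}}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
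\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}

\title[Poles of zeta functions under finite morphisms]{Poles of zeta functions under finite morphisms in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le\'on-Cardenal, Mart\'in-Morales, Veys and Viu-Sos proved that poles of motivic zeta functions lift along finite morphisms of normal surfaces. We find the exact form of their theorem in every dimension $n$. Poles of order $n$ lift and descend, poles of order $n-1$ lift with the same order, and every pair of orders compatible with these rules occurs. Under an effectivity condition, poles of order $n-1$ descend as well. In particular, their equality of motivic and topological poles for abelian quotients of $\CC^2$ holds for all finite groups, and for negative poles it holds on arbitrary normal surfaces. For the quotient of $\CC^3$ by a reflection, both inclusions between the sets of motivic poles can fail.
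\end{abstract}

\maketitle

\section*{Introduction}

The motivic and topological zeta functions of a germ are attached to a divisor $D$, in the role of a function, and a divisor $W$, in the role of a volume form. A resolution provides candidate poles, many of which cancel. This paper studies how the actual poles behave under finite morphisms.

Let $\rho\colon(S,o)\to(\ol S,\ol o)$ be a finite surjective morphism of normal complex varieties of dimension $n\ge2$, with $\rho^{-1}(\ol o)=\{o\}$. Take $\QQ$-divisors $\ol D$ and $\ol W$ on $\ol S$ as in Setting~\ref{setting}, and put
\begin{equation}\label{eq:pull}
D=\rho^*\ol D,\qquad W=\rho^*\ol W+\Ram_\rho .
\end{equation}
Fix $s_0\in\QQ$. We write $m$ and $\ol m$ for the orders of $s_0$ as a pole of the local motivic zeta functions of $(D,W)$ and $(\ol D,\ol W)$, and $t$ and $\ol t$ for its orders as a pole of the topological ones. These numbers lie between $0$ and $n$, where $0$ means that $s_0$ is not a pole.

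Le\'on-Cardenal, Mart\'in-Morales, Veys and Viu-Sos \cite{LMVV} treated the case $n=2$. Their main theorem says that $\ol m\ge1$ implies $m\ge1$, and that $\ol m=2$ is equivalent to $m=2$. Their second theorem gives $m=\ol m=t=\ol t$ when $W=0$ and $\rho$ is the quotient of $\CC^2$ by a finite abelian group. We extend both results to arbitrary finite morphisms in all dimensions, and we show that the range of orders in these extensions is optimal.

\begin{theoremintro}\label{thm:1}
In every dimension $n\ge2$ the following holds.
\begin{enumerate}
\item We have $\ol m=n$ if and only if $m=n$.
\item If $\ol m=n-1$, then $m=n-1$.
\end{enumerate}
\end{theoremintro}

For $n=2$ this is \cite[Theorem~1]{LMVV}, and we follow the same general plan. Poles of these two orders are detected by points and curves in a resolution. Criteria of this kind go back to Rodrigues and Veys \cite{RV} for surfaces and to Rodrigues \cite{Rod} in higher dimension; see also \cite{Est}. We give a short proof of the version we need, and then compare the curves on both sides by means of valuations.

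The converse of (2) fails already for surfaces \cite{LMVV}. It holds as soon as one divisor is effective.

\begin{theoremintro}\label{thm:2}
Assume that $\Delta=-W-s_0D$ is effective, as happens when $W=0$ and $s_0<0$.
\begin{enumerate}
\item If $m\ge n-1$ or $\ol m\ge n-1$, then $m=\ol m$.
\item Assume moreover that $(S,\Delta)$ is not log canonical at $o$, or that $n=2$ and $o\in\supp\Delta$. If one of $m,\ol m,t,\ol t$ is at least $n-1$, then all four are equal.
\end{enumerate}
\end{theoremintro}

\begin{corintro}
Let $\rho$ be any finite morphism of normal surface germs, and assume that $W\le0$. Then the motivic and topological zeta functions of $(D,W)$ and of $(\ol D,\ol W)$ all have the same negative poles, with the same orders. If $W=0$ and $\rho$ is the quotient of $\CC^2$ by an arbitrary finite group $G\subset\GL(2,\CC)$, this accounts for all their poles.
\end{corintro}

Positive poles can differ on a singular surface, even when $W=0$ and $\ol W=0$; see Example~\ref{ex:positive}.

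The proof of Theorem~\ref{thm:2} rests on two properties of the $\alpha$-values that occur in residues, stated in Proposition~\ref{prop:alpha}. The first is the bound $\alpha\le1$. It is due to Loeser \cite{Loe} for plane curves, and Esterov \cite{Est} recently obtained it for polynomials on $\CC^n$, with $W=0$, from the minimal model program. The second is a variant of a theorem of Nicaise and Xu \cite[Section~2]{NX}; it replaces the ordered resolution graphs of \cite{Vey} and \cite{LMVV}. We prove both on arbitrary normal varieties, using Kawamata--Viehweg vanishing.

Our last result shows that neither theorem extends to lower orders. In particular, the inclusion between the full sets of poles in \cite[Theorem~1]{LMVV} is false in every dimension $n\ge3$.

\begin{theoremintro}\label{thm:3}\mbox{}
\begin{enumerate}
\item Every pair $(\ol m,m)$ with $0\le\ol m\le n-2$ and $0\le m\le n-1$ occurs in dimension $n$. Thus Theorem~\ref{thm:1} lists all the restrictions on $(\ol m,m)$.
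\item Let $\rho\colon\CC^n\to\CC^n/\mu_2$ be the quotient by a reflection, and let $W=0$ and $s_0=-1/2$. For each $1\le k\le n-2$ there is a divisor $\ol D$ with $m<\ol m=k$, and there is another one with $\ol m<m=k$.
\end{enumerate}
\end{theoremintro}

For instance, the pole $-3/2$ of $xy+z^2$ on $\CC^3$ disappears on the double cover branched along this cone. Part (2) comes from the fact that the motivic zeta function of the plane curve $y^3(y^2-x^3)$ vanishes at $s=-1/2$.

Section~\ref{sec:zeta} contains the definitions and the criterion for poles. Theorem~\ref{thm:1} is proved in Section~\ref{sec:finite}. We study the $\alpha$-values in Section~\ref{sec:alpha} and deduce Theorem~\ref{thm:2} in Section~\ref{sec:top}. The examples that prove Theorem~\ref{thm:3} are in Section~\ref{sec:examples}.

\section{Zeta functions on normal varieties}\label{sec:zeta}

\subsection{Resolutions and numerical data}

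We represent germs by affine varieties. A $\QQ$-Weil divisor $A$ on $S$ is \emph{numerically $\QQ$-Cartier} if on some, equivalently on every, smooth projective birational model $\pi\colon X\to S$ there is a $\pi$-numerically trivial $\QQ$-divisor $\pi^*A$ whose pushforward is $A$; see \cite{BFFU}. This pullback is unique. The condition holds for all $\QQ$-Cartier divisors, and for all divisors on a surface.

\begin{setting}\label{setting}
Let $D$ and $W$ be $\QQ$-Weil divisors on a normal germ $(S,o)$ of dimension $n$. Assume that $D$ is effective and nonzero, and that $D$ and $K_S-W$ are numerically $\QQ$-Cartier. A \emph{resolution} is a projective birational morphism $\pi\colon X\to S$ with $X$ smooth, together with a simple normal crossing divisor $E=\sum E_i$ that contains all exceptional divisors and the strict transforms of $D$ and $W$. Its \emph{numerical data} are defined by
\[
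\pi^*D=\sum N_iE_i,\qquad K_X-\pi^*(K_S-W)=\sum(\nu_i-1)E_i .
\]
We require that $(N_i,\nu_i)\neq(0,0)$ whenever $E_i$ meets $\pi^{-1}(o)$, on every resolution.
\end{setting}

The last requirement ensures that the formulas below make sense. It holds if all log discrepancies of $(S,-W)$ outside $D$ are positive. For $n=2$, Setting~\ref{setting} is exactly the setting of \cite{LMVV}.

Put $E_I^\circ=\bigcap_{i\in I}E_i\setminus\bigcup_{i\notin I}E_i$ and $\phi(a)=(\LL-1)/(\LL^a-1)$. The local zeta functions are
\begin{align*}
\Zmot(D,W;s)&=\LL^{-n}\sum_I[E_I^\circ\cap\pi^{-1}(o)]\prod_{i\in I}\phi(\nu_i+N_is),\\
\Ztop(D,W;s)&=\sum_I\chi(E_I^\circ\cap\pi^{-1}(o))\prod_{i\in I}\frac1{\nu_i+N_is}.
\end{align*}
The usual argument with weak factorization \cite{AKMW} shows that they do not depend on the resolution.

As in \cite{RV,LMVV}, motivic poles are defined after localization. Let $\mathcal A$ be obtained from $K_0(\mathrm{Var}_\CC)\otimes\QQ$ by adjoining the rational powers of $\LL$ and inverting $\LL^a-1$ for all $a\ne0$. The substitution $\LL^s=\LL^{s_0}\exp(\varepsilon)$ turns $\Zmot$ into a Laurent series in $\mathcal A((\varepsilon))$, and $m$ is the order of its pole.

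\subsection{Poles of order $n$ and $n-1$}

Put $a_i=\nu_i+s_0N_i$ and $\Delta=-W-s_0D$. Then
\begin{equation}\label{eq:crepant}
K_X+\sum(1-a_i)E_i=\pi^*(K_S+\Delta),
\end{equation}
so the $a_i$ are log discrepancies of $(S,\Delta)$. A \emph{stratum} is a connected component of an intersection of some of the $E_i$.

\begin{defi}
An \emph{$s_0$-stratum} is a stratum that meets $\pi^{-1}(o)$ and such that $a_i=0$ for all $E_i$ containing it. In dimensions zero and one we speak of \emph{$s_0$-points} and \emph{$s_0$-curves}.

Let $C$ be an $s_0$-curve. The \emph{$\alpha$-value} of $P\in C$ is $\alpha_P=a_j$ if $P$ lies on a component $E_j\not\supset C$, and $\alpha_P=1$ otherwise. We call $C$ \emph{vertical} if $\pi(C)=\{o\}$, and \emph{horizontal} otherwise. We call $C$ \emph{negligible} if it is vertical and rational and has at most two points with $\alpha_P\ne1$. Otherwise it is \emph{relevant}.
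\end{defi}

A horizontal curve is finite over its image in $S$, hence affine. On a vertical curve of genus $g$, adjunction and \eqref{eq:crepant} give
\begin{equation}\label{eq:adj}
\sum_{P\in C}(1-\alpha_P)=2-2g .
\end{equation}
So a negligible curve has two points with values $\alpha$ and $-\alpha$, where possibly $\alpha=1$, and all its other points have value $1$.

\begin{prop}\label{prop:criterion}
Fix any resolution.
\begin{enumerate}
\item Each of the conditions $m=n$ and $t=n$ is equivalent to the existence of an $s_0$-point.
\item If there is no $s_0$-point, then $m=n-1$ if and only if there is a relevant $s_0$-curve.
\end{enumerate}
\end{prop}

\begin{proof}
If $a_i=0$, then $N_i>0$ and $\phi(\nu_i+N_is)=(\LL-1)/(N_i\varepsilon)+O(1)$. For an $s_0$-stratum $C$, let $N_C$ be the product of the $N_i$ with $E_i\supset C$. In both zeta functions, the coefficient of order $n$ is a unit times the sum of $1/N_P$ over the $s_0$-points $P$. This proves (1).

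Suppose that there is no $s_0$-point. Up to units, the motivic and topological coefficients of order $n-1$ are $\sum_CR_C/N_C$ and $\sum_Cr_C/N_C$. Here $C$ runs over the $s_0$-curves and, with $C_o=C\cap\pi^{-1}(o)$,
\begin{equation}\label{eq:residue}
R_C=[C_o]+\sum_{P\in C_o}\bigl(\phi(\alpha_P)-1\bigr),\qquad
r_C=\chi(C_o)+\sum_{P\in C_o}\Bigl(\frac1{\alpha_P}-1\Bigr).
\end{equation}
Since $\phi(\alpha)+\phi(-\alpha)=1-\LL$, a negligible curve has $R_C=0$. It also has $r_C=0$.

Conversely, assume that $\sum_CR_C/N_C=0$. Apply the Hodge--Deligne polynomial, which sends $\LL$ to $q=uv$, and put $c_a=(q^a+1)/(q^a-1)$. Then $\phi(a)$ becomes $\frac{q-1}2(c_a-1)$. Hence $2R_C/(\LL-1)$ becomes
\[
\sum_{P\in C_o}(c_{\alpha_P}-1)\qquad\text{or}\qquad
2c_1+\sum_{P\in C}(c_{\alpha_P}-c_1)-2g\,\frac{u+v}{q-1},
\]
according as $C$ is horizontal or vertical of genus $g$. We have $c_{-a}=-c_a$, and $c_a=1+2q^{-a}+2q^{-2a}+\cdots$ for $a>0$. So the elements $1$, $(u+v)/(q-1)$ and $c_a$ with $a>0$ are linearly independent over $\QQ$.

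The coefficient of $1$ shows that no $C$ is horizontal, and the coefficient of $(u+v)/(q-1)$ shows that every $C$ is rational. Let $k$ be the number of points of $C$ with $\alpha_P\neq1$, and let $l$ be the number of those with $\alpha_P=-1$. The curve $C$ contributes $(2-k-l)/N_C$ to the coefficient of $c_1$. By \eqref{eq:adj} we have $k\ge1$, and $k=1$ forces $l=1$. All these contributions are therefore nonpositive, so all vanish. Thus $k\le2$ for every $C$.
\end{proof}

\section{Finite morphisms and strata of resolutions}\label{sec:finite}

Let $\rho$ be as in the introduction, with $(\ol D,\ol W)$ as in Setting~\ref{setting}. A bar denotes the objects on the target. By \eqref{eq:pull} we have $K_S-W=\rho^*(K_{\ol S}-\ol W)$. Consequently, the numerical data of a divisor over $S$ are a positive multiple of those of the divisor over $\ol S$ below it; see the proof of \cite[Proposition~5.20]{KM}. In particular, $(D,W)$ is also as in Setting~\ref{setting}. Everything in this section applies also to $\rho=\mathrm{id}$.

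\subsection{Numerical relations between compatible resolutions}

We call a resolution $X\to S$ \emph{compatible} with a resolution $\ol X\to\ol S$ if $\rho$ lifts to a morphism $h\colon X\to\ol X$ with $h^{-1}(\ol E)\subset E$. Given $\ol X$, such an $X$ exists and can be chosen to dominate any given resolution of $S$.

We say that a real valuation of the function field \emph{belongs} to a stratum $C$ if its center is $C$ and the local equations of the components containing $C$ have $\QQ$-linearly independent values. A monomial valuation with generic weights belongs to any prescribed stratum. The following lemma is standard; compare \cite[Section~3]{JM}.

\begin{lemma}\label{lem:valuation}
Let $v$ be a real valuation of $\CC(S)$, with restriction $\ol v$ to $\CC(\ol S)$.
\begin{enumerate}
\item If $\ol v$ belongs to a stratum $\ol C\subset\ol X$ and $X$ is compatible with $\ol X$, then $v$ belongs to a stratum $C\subset X$ of the same dimension, and $h(C)=\ol C$.
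\item If $v$ belongs to a stratum of a resolution of $S$, then $\ol v$ belongs to a stratum of the same dimension of some resolution of $\ol S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the codimension of the given stratum.

(1) The center $C$ of $v$ maps onto $\ol C$, so $\dim C\ge n-r$. At its generic point, the equations of the $r$ components through $\ol C$ are, up to units, monomials in the equations of the $E_j\supset C$. The values of the latter therefore span a $\QQ$-vector space of dimension at least $r$. Hence exactly $r$ components contain $C$, their values are independent, and $C$ is a stratum.

(2) A finite field extension changes neither the rational rank of a valuation nor the transcendence degree of its residue field. So $\CC(\ol S)$ contains $f_1,\dots,f_r$ with independent values, and $g_1,\dots,g_{n-r}$ of value zero with algebraically independent residues. Choose $\ol X$ such that the divisors of the $f_i$ are supported on $\ol E$ and the $g_j$ define morphisms to $\PP^1$. The center of $\ol v$ then has dimension at least $n-r$, and the argument of (1) applies.
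\end{proof}

The next lemma extends a relation found in \cite[Section~2]{LMVV} for surfaces.

\begin{lemma}\label{lem:relation}
In the situation of Lemma~\ref{lem:valuation}(1), assume that $\dim C\le1$. Then $C$ is an $s_0$-stratum if and only if $\ol C$ is one. If they are $s_0$-curves, then both are vertical or both are horizontal, and
\[
\alpha_P=e_P\,\ol\alpha_{h(P)}\qquad\text{for all }P\in C,
\]
where $e_P$ is the ramification index of $C\to\ol C$ at $P$.
\end{lemma}

\begin{proof}
The conditions involving the fibers over $o$ and $\ol o$ correspond, because $h(C)=\ol C$ and $\rho^{-1}(\ol o)=\{o\}$. Take coordinates $x_1,\dots,x_n$ at $P\in C$ such that $E\subset\{x_1\cdots x_n=0\}$ and $C=\{x_1=\dots=x_r=0\}$. Let $a_j$ be the value attached to $\{x_j=0\}$, which is $1$ if this divisor is not in $E$. Choose $\ol x_i$ and $\ol a_i$ at $h(P)$ in the same way.

For $i\le r$, the function $\ol x_i$ is a unit times $\prod_jx_j^{m_{ij}}$. The matrix $M=(m_{ij})_{i,j\le r}$ is invertible, since the values $v(\ol x_i)$ with $i\le r$ are independent. Define the regular function $J$ by
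\[
h^*\Bigl(\frac{d\ol x_1\wedge\dots\wedge d\ol x_n}{\ol x_1\cdots\ol x_r}\Bigr)=J\,\frac{dx_1\wedge\dots\wedge dx_n}{x_1\cdots x_n}.
\]
We compute $J$ with the derivations $x_j\partial/\partial x_j$. If $r=n$, this gives $J(P)=\det M$. If $r=n-1$, it gives $J|_C=\det M\cdot x_n\,d(\ol x_n|_C)/dx_n$, which has order $e_P$ at $P$.

Comparing \eqref{eq:crepant} on $X$ and on $\ol X$, we obtain near $P$
\[
\sum_{j=1}^na_j\dv x_j=\sum_{i\le r}\ol a_i\dv\ol x_i+\sum_{i>r}(\ol a_i-1)\dv\ol x_i+\dv J .
\]
The last two terms have no component containing $C$. Thus $(a_1,\dots,a_r)=(\ol a_1,\dots,\ol a_r)M$, which proves the first assertion. For $s_0$-curves we may restrict the identity to $C$, and we find $a_n=(\ol a_n-1)e_P+e_P$.
\end{proof}

Part (1) of the following lemma is also proved in \cite[Section~2]{LMVV}. We give a shorter argument.

\begin{lemma}\label{lem:curves}
Let $C\to\ol C$ be $s_0$-curves as in Lemma~\ref{lem:relation}, and assume that $C$ contains no $s_0$-point.
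\begin{enumerate}
\item If $C$ is negligible, then so is $\ol C$.
\item If $\ol C$ is negligible and $\alpha_P\le1$ for all $P\in C$, then $C$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both curves are rational, so the total ramification is $2d-2$, where $d$ is the degree of $C\to\ol C$. Let $P_+$ and $P_-$ be points with values $\alpha>0$ and $-\alpha$, all other values being $1$. Every point in the fiber of $P_-$ has a negative value. So $P_-$ is totally ramified and contributes $d-1$.

Suppose that two points other than $h(P_-)$ have $\ol\alpha\neq1$. Every point above them, except possibly $P_+$, is then ramified. The two fibers together thus have at most $d$ points, and they contribute at least $d$. This exceeds the total ramification.

(2) If $\ol\alpha_{h(P)}=1$, then $e_P=\alpha_P\le1$. So $C\to\ol C\cong\PP^1$ is unramified outside two points, which we choose to include those with $\ol\alpha\ne1$. In suitable coordinates the map is $z\mapsto z^d$, and $\alpha_P=1$ for $P\ne0,\infty$.
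\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

We use Proposition~\ref{prop:criterion} throughout. Given an $s_0$-point or $s_0$-curve $\ol C\subset\ol X$, extend a valuation belonging to it to $\CC(S)$. By Lemmas~\ref{lem:valuation} and~\ref{lem:relation}, a compatible resolution contains an $s_0$-stratum $C$ of the same dimension above $\ol C$. Hence $\ol m=n$ implies $m=n$.

In the other direction, let $C_0$ be an $s_0$-point or $s_0$-curve of a resolution $X_0\to S$, and let $v$ belong to $C_0$. Choose $\ol X$ by Lemma~\ref{lem:valuation}(2), and choose $X$ compatible with both $X_0$ and $\ol X$. Applying Lemmas~\ref{lem:valuation}(1) and~\ref{lem:relation} to the identity and to $\rho$, we obtain surjections
\begin{equation}\label{eq:roof}
C_0\longleftarrow C\longrightarrow\ol C
\end{equation}
of $s_0$-strata of the same dimension. Hence $m=n$ implies $\ol m=n$.

Finally, suppose that $\ol m=n-1$. Then neither side has an $s_0$-point, and there is a relevant curve $\ol C$. A curve $C$ above it is relevant by Lemma~\ref{lem:curves}(1), so $m=n-1$. \qed

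\section{Bounds for the $\alpha$-values}\label{sec:alpha}

This section concerns a single germ as in Setting~\ref{setting}. The pair $(S,\Delta)$ is \emph{log canonical at $o$} if $a_i\ge0$ for all $E_i$ meeting $\pi^{-1}(o)$.

\begin{prop}\label{prop:alpha}
Assume that $\Delta\ge0$, and let $C$ be an $s_0$-curve.
\begin{enumerate}
\item If $C$ is vertical, then $\alpha_P\le1$ for all $P\in C$.
\item Let $T$ be a connected component of $C\cap\pi^{-1}(o)$. If $\alpha_P>0$ for all $P\in T$, then $(S,\Delta)$ is log canonical at $o$.
\end{enumerate}
\end{prop}

Both parts are proved by lifting sections from $C$. The iteration in the proof of (2) is in the spirit of Kawakita's proof of inversion of adjunction \cite{Kaw}. Ampleness and numerical equivalence are understood over $S$. Let $E_1,\dots,E_{n-1}$ be the components containing $C$, and put $G=E_1+\dots+E_{n-1}$.

\subsection{Two lemmas}

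\begin{lemma}\label{lem:lift}
Let $H$ be a divisor on $X$ and put $\cN=\mathcal O_X(K_X+G+H)$. Let $B$ be a $\QQ$-divisor, not necessarily effective, such that $C\not\subset\supp B$ and $H-B$ is ample. Then every nonzero rational section $\eta$ of $\cN|_C$ with $\dv\eta\ge\fl{B|_C}$ is the restriction of a rational section $\sigma$ of $\cN$ with $\dv\sigma\ge\fl B$.
\end{lemma}

\begin{proof}
Let $\mu\colon X'\to X$ be a log resolution of $G+B$ obtained by blowing up centers over $\supp B$. Primes denote strict transforms. Then $C'\cong C$, and $\fl{\mu^*B}|_{C'}=\fl{B|_C}$ by the normal crossing property. Choose a small effective $\mu$-exceptional $\QQ$-divisor $F$ such that $\mu^*(H-B)-F$ is ample and $\fl{\mu^*B+F}=\fl{\mu^*B}$. Then $L=\mu^*H-\fl{\mu^*B}$ is the sum of an ample $\QQ$-divisor and the fractional part of $\mu^*B+F$.

For $0\le j\le n-1$, let $Y_j$ be the component of $E_1'\cap\dots\cap E_j'$ containing $C'$, so that $Y_0=X'$ and $Y_{n-1}=C'$. Since $S$ is affine, relative Kawamata--Viehweg vanishing gives
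\[
H^1\bigl(Y_j,\,K_{Y_j}+(E'_{j+2}+\dots+E'_{n-1}+L)|_{Y_j}\bigr)=0\qquad(0\le j\le n-2).
\]
To apply it, move a small multiple of $E'_{j+2}+\dots+E'_{n-1}$ into the ample part. Hence sections of $K_{X'}+G'+L$ extend from each $Y_{j+1}$ to $Y_j$. Regard $\eta$ as a section of $K_{C'}+L|_{C'}$, extend it to $X'$, and push it forward to $X$.
\end{proof}

The second lemma is a form of Izumi's inequality, with its usual proof.

\begin{lemma}\label{lem:izumi}
Let $P,Q\in\pi^{-1}(o)$. There is a constant $c$ such that $\mult_Q\Theta\le c\,\mult_P\Theta$ for every effective numerically trivial $\QQ$-divisor $\Theta$ on $X$.
\end{lemma}

\begin{proof}
Pass to a smooth model, projective over $X$, that dominates the blow-ups of $P$ and $Q$ and on which the fiber over $o$ is a divisor $\bigcup F_i$. This fiber is connected. Let $\theta_i$ be the coefficient of $F_i$ in the pullback of $\Theta$, and fix an ample divisor $A$. If $F_i$ meets $F_j\neq F_i$, intersecting this pullback with $F_i\cdot A^{n-2}$ gives
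\[
0\ge\theta_i\,(F_i^2\cdot A^{n-2})+\theta_j\,(F_i\cdot F_j\cdot A^{n-2}).
\]
So $\theta_j$ is at most a constant times $\theta_i$. The two multiplicities occur among the $\theta_i$, and connectedness finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:alpha}}

Put $\Gamma=\sum(1-a_i)E_i-G$. By \eqref{eq:crepant} and the effectivity of $\Delta$,
\[
K_X+G+\Gamma\equiv0,\qquad\pi_*\Gamma\ge0,\qquad\Gamma|_C=\sum_P(1-\alpha_P)P .
\]
Fix an ample divisor $H$, of degree at least $4$ on $C$ if $C$ is vertical, and put $\cN=\mathcal O_X(K_X+G+H)$. Let $V$ be the space of rational sections of $\cN$ whose poles lie on $\pi$-exceptional divisors not containing $C$. By Lemma~\ref{lem:lift} with $B=0$, the space $V|_C$ of their restrictions contains $H^0(C,\cN|_C)\neq0$. We need two further properties of $V$.

\smallskip
(a) \emph{There is a $\QQ$-divisor $\Lambda$ such that $\dv\sigma+\Lambda$ is effective and numerically trivial for all nonzero $\sigma\in V$. In particular, the pole orders in $V$ are bounded.}

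Since $\pi$ is birational and $S$ is affine, there is an effective divisor $H_0\sim-H$. Take $\Lambda=\Gamma+H_0$. Then $\dv\sigma+\Lambda$ is numerically trivial and has effective pushforward. It is effective by the negativity lemma \cite[Lemma~3.39]{KM}.

\smallskip
(b) \emph{Let $\sigma\in V$ with $\sigma|_C\ne0$, let $0<\delta<1$ be rational, and put $B=(1-\delta)(\dv\sigma+\Gamma)$. Then every nonzero rational section $\eta$ of $\cN|_C$ with $\dv\eta\ge\fl{B|_C}$ extends to some $\sigma'\in V$ with $\dv\sigma'\ge\fl B$.}

Indeed, $H-B\equiv\delta H$ is ample, so Lemma~\ref{lem:lift} applies. The extension lies in $V$ because $\pi_*B\ge0$ and $C\not\subset\supp B$.

\smallskip
\emph{Proof of (1).} The space $V|_C$ is finite dimensional by (a). Let $F\le0$ be the coefficientwise minimum of the divisors of its nonzero elements. Take $\sigma\in V$ with general restriction. By Bertini's theorem, $\dv(\sigma|_C)=F+M$, where $M$ is reduced and disjoint from the supports of $F$ and $\Gamma|_C$. Moreover $\deg M\ge\deg\cN|_C\ge2$.

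Let $B$ be as in (b), with $\delta\le1/2$. The fractional part of $B|_C$ is at least $(1-\delta)M$, so
\[
\deg\bigl(H|_C-\fl{B|_C}\bigr)>(1-\delta)\deg M\ge1 .
\]
This degree is thus at least $2$, and $K_C+H|_C-\fl{B|_C}$ is base point free. By (b) and the definition of $F$, it follows that
\[
F\le\fl{B|_C}\le(1-\delta)(F+M+\Gamma|_C).
\]
Letting $\delta\to0$, we get $M+\Gamma|_C\ge0$. The two supports are disjoint, so $\Gamma|_C\ge0$.

\smallskip
\emph{Proof of (2).} Suppose that $a_k<0$ for a component $E_k$ containing a point $Q\in\pi^{-1}(o)$. Fix $P\in T$, and take any $\sigma\in V$ with $\sigma|_C\ne0$. The coefficients of $\Gamma|_C$ along $T$ are smaller than $1$, while the coefficient of $E_k$ in $\Gamma$ is larger than $1$. So for small $\delta$, the divisor $B$ in (b) satisfies
\[
\fl{B|_C}\le\dv(\sigma|_C)\ \text{ along }T,\qquad \ord_{E_k}\fl B\ge\ord_{E_k}\sigma+1 .
\]
If $T=C$, put $\eta=\sigma|_C$. Otherwise $T=\{P\}$ and $C$ is affine. In that case put $\eta=f\sigma|_C$, where $f$ is a regular function with $f(P)\neq0$ that vanishes enough elsewhere to give $\dv\eta\ge\fl{B|_C}$. In both cases (b) yields $\sigma'\in V$ with
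\[
\ord_P(\sigma'|_C)=\ord_P(\sigma|_C),\qquad\ord_{E_k}\sigma'>\ord_{E_k}\sigma .
\]

Iteration gives sections $\sigma_j\in V$ with $\ord_P(\sigma_j|_C)$ constant and $\ord_{E_k}\sigma_j\to\infty$. By (a), the divisors $\Theta_j=\dv\sigma_j+\Lambda$ are effective and numerically trivial, so $\mult_Q\Theta_j\to\infty$. Also by (a), there is a fixed effective divisor $A$, not containing $C$, with $\dv\sigma_j+A\ge0$ for all $j$. Hence
\[
\mult_P(\dv\sigma_j+A)\le\ord_P(\sigma_j|_C)+\ord_P(A|_C),
\]
and $\mult_P\Theta_j$ is bounded. This contradicts Lemma~\ref{lem:izumi}. \qed

\section{Descent of poles and topological zeta functions}\label{sec:top}

\subsection{Signs of topological residues}

For plane curves, the following sign argument goes back to Veys \cite{Vey}.

\begin{lemma}\label{lem:top}
Let $\Delta\ge0$. Assume that $(S,\Delta)$ is not log canonical at $o$, or that $n=2$ and $o\in\supp\Delta$. Then $t=n-1$ if and only if $m=n-1$.
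\end{lemma}

\begin{proof}
By Proposition~\ref{prop:criterion}, we may assume that there is no $s_0$-point. It suffices to show that the numbers $r_C$ in \eqref{eq:residue}, for relevant $C$, are all negative or all positive.

First suppose that $(S,\Delta)$ is not log canonical at $o$. If $C$ is horizontal, then $\alpha_P<0$ for each $P\in C_o$ by Proposition~\ref{prop:alpha}(2), so $r_C<0$. If $C$ is vertical, the same result gives a point $P_0$ with $\alpha_{P_0}<0$. All the numbers $d_P=1-\alpha_P$ are nonnegative by Proposition~\ref{prop:alpha}(1). Then \eqref{eq:adj} shows that $C$ is rational and that $d=\sum_{P\ne P_0}d_P$ equals $1+\alpha_{P_0}<1$. Therefore
\[
r_C=\sum_{P\ne P_0}\Bigl(\frac{d_P}{1-d_P}-\frac{d_P}{1-d}\Bigr).
\]
If $C$ is relevant, at least two of these $d_P$ are positive, and $r_C<0$.

Now suppose that $(S,\Delta)$ is log canonical at $o$, with $n=2$ and $o\in\supp\Delta$. Then $\alpha_P>0$ on $C_o$, so horizontal curves have $r_C>0$. For a vertical curve, \eqref{eq:adj} gives $r_C=\sum_P(\alpha_P^{-1}-\alpha_P)$. By Proposition~\ref{prop:alpha}(1) this is positive, unless all $\alpha_P=1$ and $C$ has genus one.

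A curve of genus one would appear on the minimal resolution $Y$ of $S$, where all discrepancies of $(S,0)$ are nonpositive. Its log discrepancy $b$ for $(S,0)$ would then satisfy $0\le(K_Y+C)\cdot C\le b\,C^2$, so $b\le0$. This gives $0=b-\ord_C\pi^*\Delta<0$, a contradiction.
\end{proof}

\begin{remark}
The extra hypothesis in Lemma~\ref{lem:top} cannot be dropped. The cone over a smooth plane cubic, with $W=0$ and $s_0=-1$, has $m=2$ and $\Ztop=1/(s+1)$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:2} and of its corollary}

In view of Theorem~\ref{thm:1}, part (1) reduces to showing that $m=n-1$ implies $\ol m=n-1$. If $m=n-1$, then neither side has an $s_0$-point. Start from a relevant $s_0$-curve $C_0$ and form \eqref{eq:roof}. By Lemma~\ref{lem:curves}(1), applied to $C\to C_0$, the curve $C$ is relevant. If it is horizontal, so is $\ol C$. If it is vertical, then $\ol C$ is relevant by Proposition~\ref{prop:alpha}(1) and Lemma~\ref{lem:curves}(2). Hence $\ol m=n-1$.

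For part (2), note that $\rho^*\ol\Delta=\Delta+\Ram_\rho$. So $\ol\Delta$ is effective, and it passes through $\ol o$ if $\Delta$ passes through $o$. Since numerical data are proportional, $(S,\Delta)$ is log canonical at $o$ if and only if $(\ol S,\ol\Delta)$ is so at $\ol o$. Thus Lemma~\ref{lem:top} applies on both sides. Together with part (1) and Proposition~\ref{prop:criterion}(1), it gives the assertion.

If $n=2$, $W\le0$ and $s_0<0$, then $\Delta$ is effective and nonzero, so $m=\ol m=t=\ol t$. If $S=\CC^2$ and $W=0$, then all $\nu_i$ and $\ol\nu_i$ are positive, so all poles are negative. This proves the corollary. \qed

\begin{ex}\label{ex:positive}
The corollary does not extend to positive poles. Let
\[
S=\{z^2=(x^3+y^4)(y^3+x^4)\},\qquad\iota(x,y,z)=(y,x,-z),\qquad\ol S=S/\iota .
\]
The fixed points of $\iota$ are isolated, so we may take $W=0$ and $\ol W=0$. Let $\ol D=\dv(x+y)$ and $s_0=1$. The numbers $a_i-1$ are the orders of the form $\omega=(x+y)\,dx\wedge dy/z$.

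The plane curve $(x+y)(x^3+y^4)(y^3+x^4)=0$ is resolved by the toric divisors with weights $(1,1)$, $(4,3)$, $(3,2)$, $(2,1)$ and their mirror images. On the normalized double cover, the curves above these four divisors have $a=0,-1,0,1$, respectively. This cover has two $A_1$-points. Resolving each of them adds a curve with $a=0$, whose neighbors have $a=\pm1$. There is no $s_0$-point, and every $s_0$-curve is negligible except possibly the curve $C$ above $(1,1)$.

The curve $C$ is rational with coordinate $\tau=z/(xy^2)$, and $\tau^2=x/y$ on $C$. The residue of $\omega$ on $C$ is a constant times $(\tau+\tau^{-1})\,d\tau/\tau$. So the $\alpha$-values are $-1$ at $0$ and $\infty$, and $2$ at $\pm i$. Hence $m=1$.

Point blow-ups create no relevant curves. By Lemma~\ref{lem:curves}(1), the only possible relevant curve on the target is thus $C/\iota$. But $\iota$ acts by $\tau\mapsto-1/\tau$, which exchanges $0$ and $\infty$ and fixes $\pm i$. The images of these points have values $-1,1,1$, so $C/\iota$ is negligible and $\ol m=0$.
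\end{ex}

\section{Proof of Theorem~\ref{thm:3}}\label{sec:examples}

In all the examples below the numbers $\nu_i$ are positive, so Setting~\ref{setting} applies. Taking the product of a germ with a line whose origin has numerical data $(N,\nu)$ multiplies $\Zmot$ by $\LL^{-1}\phi(\nu+Ns)$. This raises the pole order by one if $\nu+Ns_0=0$, and leaves it unchanged otherwise.

\subsection{Realizing all pairs of orders}

Let $s_0=-3/2$ and $k\ge1$, and write $w=w_1\cdots w_k$.

\begin{ex}\label{ex:up}
We realize $(\ol m,m)=(k,0)$ in dimension $n=k+2$. Consider the normal hypersurfaces
\[
\ol S=\{xy+z^2=u_1\cdots u_k\},\qquad S=\{xy+z^2=w^2\},
\]
and define $\rho$ by $u_i=w_i^2$. Take $\ol D=\dv(u_1\cdots u_k)$ and $\ol W=0$. Then $D=2\dv w$ and $W=\dv w$.

Blowing up the ideal $(x,w-z)$ gives a small resolution of $S$, a base change of Atiyah's small resolution of the node. It has two affine charts, with coordinates $(x,(w-z)/x,w_1,\dots,w_k)$ and $(y,x/(w-z),w_1,\dots,w_k)$. The fiber over the origin is $\PP^1$. Hence
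\[
\LL^n\Zmot(D,W;s)=(\LL+1)\,\phi(2+2s)^k .
\]
This resolution shows moreover that $-3/2$ is not a pole at any point of $S$.

On the target, take the base change of the blow-up of the origin of $\CC^3$. It is toroidal, with local equations $e^2g=u_1\cdots u_k$, where $e$ defines the exceptional plane and $g$ defines the strict transform of the cone $xy+z^2=0$. The fiber over the origin is $\PP^2$, stratified by a conic and its complement. The toric valuation with $v(e)=j$ and $v(u_i)=l_i$ has $\nu+Ns=j+(1+s)p$, where $p=\sum l_i$.

Compute the zeta function on a regular subdivision. A stratum of codimension $r$ contributes its class times $(\LL-1)^r\sum\LL^{-\nu-Ns}$, where the sum runs over the interior lattice points of its cone. For the complement of the conic we have class $\LL^2$, codimension $k$ and $2j=p$. For the conic we have class $\LL+1$, codimension $k+1$ and $0<2j<p$. Thus
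\[
\LL^n\Zmot(\ol D,0;s)=(\LL-1)^k\sum_{l_1,\dots,l_k\ge1}\beta(p)\,\LL^{-(1+s)p},
\]
where, with $\lambda_\pm=\frac12\bigl(\LL\pm\LL^{1/2}(\LL+1)\bigr)$,
\begin{align*}
\beta(p)&=\frac{1+(-1)^p}2\,\LL^{2-p/2}+(\LL^2-1)\sum_{0<j<p/2}\LL^{-j}\\
&=\LL+1-\bigl(\lambda_++(-1)^p\lambda_-\bigr)\LL^{-p/2}.
\end{align*}
Summing the geometric series, we obtain
\[
\LL^n\Zmot(\ol D,0;s)=(\LL+1)\,\phi(1+s)^k-\lambda_+\,\phi(\tfrac32+s)^k-\lambda_-\Bigl(\frac{1-\LL}{\LL^{3/2+s}+1}\Bigr)^k .
\]
So $\ol m=k$.
\end{ex}

\begin{ex}\label{ex:down}
We realize $(\ol m,m)=(0,k)$ in dimension $n=k+1$. Let $\rho\colon\CC^{k+1}\to\CC^{k+1}$ send $(y,w_1,\dots,w_k)$ to $(x,w_1,\dots,w_k)$, where $x=y^2-w^2$. Take $\ol D=\dv(xw^2)$ and $\ol W=\dv(xw)$. Then $\LL^n\Zmot(\ol D,\ol W;s)=\phi(2+s)\,\phi(2+2s)^k$. So $\ol m=0$, and $m<n$ by Theorem~\ref{thm:1}.

Choose a resolution of the source that contains the chart $y=\tau w$. In this chart the divisors $w_i=0$ have numerical data $(4,6)$, the divisors $\tau=\pm1$ have data $(1,2)$, and the divisor $\tau=0$ has data $(0,2)$. The $\tau$-axis therefore lies on an $s_0$-curve having three points with $\alpha$-values $\frac12,\frac12,2$. This curve is relevant, so $m=k$.
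\end{ex}

We can now prove Theorem~\ref{thm:3}(1). If $\ol m>m$, take Example~\ref{ex:up} with $k=\ol m-m$ and multiply by $m$ lines with data $(2,3)$. The dimension is $\ol m+2\le n$. If $m>\ol m$, take Example~\ref{ex:down} with $k=m-\ol m$ and multiply by $\ol m$ such lines. The dimension is $m+1\le n$. If $m=\ol m$, take the identity of a product of $m$ such lines. In each case, further lines with data $(1,1)$ bring the dimension to $n$. \qed

\subsection{Quotients by a reflection}

For $j\in\{1,2,4\}$, consider divisors on $\CC^2$ supported on $y(y^j-x^3)=0$. Assume that at $s_0$ the branch $y=0$ has $a=-j/4$ and the other branch has $a=1/2$. The minimal embedded resolution is toric, and the divisor with weights $(p_1,p_2)$ has $a=p_1-\frac j4p_2-\frac12\min(3p_1,jp_2)$. This gives the following exceptional curves.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
j&\text{weights}&\text{values of }a\\\hline
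1&(1,1),\ (1,2),\ (1,3)&\frac14,\ -\frac12,\ -\frac54\\
2&(1,1),\ (1,2),\ (2,3)&-\frac12,\ -\frac32,\ -\frac52\\
4&(1,1),\ (2,1),\ (3,2),\ (4,3)&-\frac32,\ -1,\ -3,\ -5
\end{array}
\]
No value is zero, so $\LL^2\Zmot$ is regular at $s_0$. Let $F_j\in\mathcal A$ be its value there, which depends only on $j$.

\begin{lemma}\label{lem:cusp}
We have $F_2=0$, while $F_1\ne0$ and $F_4\ne0$.
\end{lemma}

\begin{proof}
For $j=2$, the curve with weights $(2,3)$ meets the two other exceptional curves and the strict transform of the cusp. The curve with weights $(1,2)$ also meets the strict transform of $y=0$. With $\ell=\LL^{1/2}$ we get
\begin{align*}
F_2={}&\LL\,\phi(-\tfrac12)+\phi(-\tfrac32)\bigl(\LL-1+\phi(-\tfrac12)\bigr)\\
&+\phi(-\tfrac52)\bigl(\LL-2+\phi(\tfrac12)+\phi(-\tfrac12)+\phi(-\tfrac32)\bigr)\\
={}&-\ell^3(1+\ell)+\frac{\ell^3(1+\ell)(\ell^2-1)}{\ell^3-1}+\frac{\ell^5(\ell^2-1)}{\ell^3-1}=0 .
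\end{align*}

For the nonvanishing we use the functions $c_a$ from the proof of Proposition~\ref{prop:criterion}. Let $k_i$ be the number of components met by the exceptional curve $E_i$. The Hodge--Deligne specialization of $4F_j/(\LL-1)^2$ is
\[
\sum_{\substack{i<i'\\E_i\cap E_{i'}\ne\emptyset}}(c_{a_i}-1)(c_{a_{i'}}-1)+\sum_{E_i\text{ exceptional}}\bigl((2-k_i)c_1+k_i\bigr)(c_{a_i}-1).
\]
The involution $q\mapsto q^{-1}$ changes the sign of each $c_a$. Since the dual graph is a tree with two arrows, $\sum(2-k_i)=0$. The odd part of the expression above is therefore $c_{j/4}-c_{1/2}$, which is nonzero for $j\neq2$.
\end{proof}

To prove Theorem~\ref{thm:3}(2), write the quotient map as
\[
\rho(x,y,z_1,\dots,z_{n-2})=(x,y^2,z_1,\dots,z_{n-2}).
\]
Then $W=0$ corresponds to $\ol W=-\frac12\dv y$. For $j\in\{2,4\}$, let $\ol D$ be the $\QQ$-divisor with pullback
\[
D=\dv\bigl(y^{2+j/2}\,(y^j-x^3)\,z_1^2\cdots z_k^2\bigr).
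\]
On both sides, $\LL^n\Zmot$ is the product of $\phi(1+2s)^k$ and a plane curve factor as above. At $s_0=-1/2$ this factor takes the value $F_j$ on the source and $F_{j/2}$ on the target. By Lemma~\ref{lem:cusp}, the choice $j=2$ gives $m<\ol m=k$, and the choice $j=4$ gives $\ol m<m=k$. \qed

\begin{thebibliography}{99}

\bibitem{AKMW}
D.~Abramovich, K.~Karu, K.~Matsuki, and J.~W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

\bibitem{BFFU}
S.~Boucksom, T.~de Fernex, C.~Favre, and S.~Urbinati, \emph{Valuation spaces and multiplier ideals on singular varieties}, Recent advances in algebraic geometry, London Math. Soc. Lecture Note Ser., vol.~417, Cambridge Univ. Press, 2015, pp.~29--51.

\bibitem{Est}
A.~Esterov, \emph{The monodromy conjecture for high-order poles, and norms of residue antiderivatives}, arXiv:2610.22111 (2026).

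\bibitem{JM}
M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem{Kaw}
M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007), 129--133.

\bibitem{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol.~134, Cambridge Univ. Press, 1998.

\bibitem{LMVV}
E.~Le\'on-Cardenal, J.~Mart\'in-Morales, W.~Veys, and J.~Viu-Sos, \emph{On the poles of zeta functions for finite morphisms between normal surfaces}, arXiv:2605.17452 (2026).

\bibitem{Loe}
F.~Loeser, \emph{Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein}, Amer. J. Math. \textbf{110} (1988), 1--21.

\bibitem{NX}
J.~Nicaise and C.~Xu, \emph{Poles of maximal order of motivic zeta functions}, Duke Math. J. \textbf{165} (2016), 217--243.

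\bibitem{Rod}
B.~Rodrigues, \emph{Geometric determination of the poles of highest and second highest order of Hodge and motivic zeta functions}, Nagoya Math. J. \textbf{176} (2004), 1--18.

\bibitem{RV}
B.~Rodrigues and W.~Veys, \emph{Poles of zeta functions on normal surfaces}, Proc. London Math. Soc. (3) \textbf{87} (2003), 164--196.

\bibitem{Vey}
W.~Veys, \emph{Determination of the poles of the topological zeta function for curves}, Manuscripta Math. \textbf{87} (1995), 435--448.

\end{thebibliography}
\end{document}
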